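# A Formula for the Persistent Current in Interacting 1D Rings with Two Barriers: Parity and Coulomb Blockade Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact zero-temperature formula is derived for the persistent current of repulsive spinless electrons in a ring with two opposite barriers of arbitrary strengths and relative phase. The current is a single integral, determined by one real nonlinear equation. The formula is proved for the ground state at Luttinger parameter $g<1/2$, and to all orders in the backscattering for $1/2\le g<1$. It reduces to the Gogolin–Prokof'ev formula for free electrons and one barrier. It covers the whole crossover from the clean ring to Coulomb blockade, and also gives the Josephson current through a Luttinger liquid.

---

A ring threaded by a magnetic flux carries a current in its ground state [1]. The effect has been measured in metallic and semiconductor rings and is now also studied in cold gases [2]. For a single channel, Gogolin and Prokof'ev [3] expressed the current of free electrons through the transmission at the Fermi energy. Their formula needs scattering data that are smooth on the scale $1/L$, which excludes interference between distant scatterers. For repulsive electrons and one scatterer they found the law $j\propto L^{-1/g}$, in the leading logarithmic approximation for a large ring. The crossover to this law has since been studied numerically and by approximate renormalization [4]. Rings with two barriers have been treated in the tunneling limit or for weak interaction [5]. I know of no exact result for the current that combines such interference with an interaction of generic strength.

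This paper gives such a result for two barriers at opposite points of the ring.

Take an odd number $N$ of spinless electrons on a ring of length $L$. They form a Luttinger liquid with sound velocity $v$ and coupling $0<g<1$. Put $\hbar=1$, $\varphi=2\pi\Phi/\Phi_0$ and $\nu=\varphi/2\pi$, with $|\nu|<1/2$. In units of $2\pi v/L$ the Hamiltonian is [3,6]

$$
\begin{gathered}
H=H_0-\big(\lambda_1V_1+\lambda_2e^{i\chi}V_2+\text{h.c.}\big),\qquad H_0=g(n-\nu)^2+\sum_{m\ge1}m\,b_m^\dagger b_m,\\
V_{1,2}=S:\!\exp\Big[i\sum_{m\ge1}(\pm1)^m\sqrt{2g/m}\,(b_m+b_m^\dagger)\Big]\!: .
\end{gathered}\tag{1}
$$

Here $2n$ is the difference between the numbers of right and left movers, and $S$ raises $n$ by one. Modes that decouple from the barriers are omitted. A bare backscattering amplitude $U_a\ge0$ gives $\lambda_a=(U_a/\omega_c)(L\omega_c/2\pi v)^{1-g}$, and the cutoff $\omega_c$ is removed at fixed $\lambda_a$. The phase $\chi$ is controlled by the gate voltage between the two arms. The model of Ref. [3] is the case $\lambda_2=0$.

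The persistent current $j=-\partial E_0/\partial\varphi$ is

$$
j(\varphi)=-\frac{v}{L}\,\sin\varphi\int_{-\infty}^{\infty}\frac{dp}{\cosh(2\pi p/g)+\cos\varphi}\;\frac{r(p)}{1+Y(p)} .\tag{2}
$$

The functions $Y\ge0$ and $r$ are the unique bounded solutions of

$$
Y=z\,\exp\big[K*\ln(1+Y)\big],\qquad r=1+K*\frac{rY}{1+Y},\tag{3}
$$

where $*$ denotes convolution in $p$ and, with $\psi=\Gamma'/\Gamma$,

$$
\begin{gathered}
z(p)=\big|\lambda_1e^{\pi p}+\lambda_2e^{i\chi-\pi p}\big|^2\,\frac{\big|\Gamma(\tfrac g2+g\nu+ip)\,\Gamma(\tfrac g2-g\nu+ip)\big|^2}{\Gamma(g)^2},\\
K(p)=\frac1\pi\,\mathrm{Re}\big[\psi(1+ip)-\psi(g+ip)\big].
\end{gathered}\tag{4}
$$

Both equations can be solved by iteration, with errors that decay at least as powers of $1-g$. The barriers enter only through the first factor of $z$.

For $g<1/2$, Eq. (2) is the ground-state current for all $\lambda_1$, $\lambda_2$ and $\chi$, and the ground-state energy is

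$$
E_0=\frac{2\pi v}{L}\,(g\nu^2-P),\qquad P=\int\frac{dp}{2\pi}\,\ln(1+Y).\tag{5}
$$

For $1/2\le g<1$ the energy contains a divergent constant, but the current is finite. Its expansion in the amplitudes converges near zero, and Eq. (2) is the analytic continuation of that expansion to all real amplitudes. In this second range I do not prove that no other level crosses the one so obtained.

***Derivation.*** Assume $g<1/2$ until step (vi).

(i) The two barriers can be merged into one. Expand $\mathrm{Tr}\,e^{-\beta H}$ in the amplitudes. Each factor $V_a$ or $V_a^\dagger$ is a charge $q_i=\pm1$ at an imaginary time $x_i\in[0,\beta]$, and only neutral sets contribute. Apart from the amplitudes and the partition function of the free oscillators, Wick's theorem gives the weight

$$
\sum_n e^{-\beta g(n-\nu)^2+2g(n-\nu)\sum_iq_ix_i}\prod_{i<j}\vartheta_{ij}^{\,2gq_iq_j}.\tag{6}
$$

Here $n$ is the quantum number at time zero. The factor $\vartheta_{ij}$ equals $|\vartheta_-(x_i-x_j)|$ for charges on the same barrier and $\vartheta_+(x_i-x_j)$ otherwise, where

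$$
\vartheta_\pm(x)=(e^{x/2}\pm e^{-x/2})\prod_{l\ge1}\frac{(1\pm e^{x-l\beta})(1\pm e^{-x-l\beta})}{(1-e^{-l\beta})^2}.
$$

The weight has period $\beta$ in each $x_i$. Its singular factors form the $2g$-th power of a Cauchy determinant. Since $2g<1$, this power is at most the sum of $\prod|x_i-x_j|^{-2g}$ over all pairings of opposite charges, which is integrable. By this standard bound [7], the series for $e^{-\beta H}$ converges for all amplitudes and defines $H$ without a cutoff.

Now add the same number $\zeta$ to the times of all charges on barrier 2. For real $\zeta$ the integral over the times is unchanged, by periodicity. The integral is analytic for $|\mathrm{Im}\,\zeta|<\pi$, because $\vartheta_+$ has no zeros there and the arguments of $\vartheta_-$ do not move. It is therefore independent of $\zeta$, and the same determinant bound allows the limit $\zeta\to i\pi$.

In that limit $\vartheta_+(x+i\pi)=|\vartheta_-(x)|\,e^{(i\pi/2)\,\mathrm{sgn}\,x}$. The weight becomes that of a single barrier, times $e^{i\pi gq_iq_j\mathrm{sgn}(x_i-x_j)}$ for each $i$ on barrier 2 and $j$ on barrier 1. The same phases may be inserted for $i$ and $j$ both on barrier 2, since they cancel in pairs. Including the first exponential in (6), each charge of barrier 2 thus acquires the factor

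$$
e^{2\pi igq_i(h_i-\nu)},\qquad h_i=n+\tfrac12\sum_jq_j\,\mathrm{sgn}(x_i-x_j).
$$

The half-integer $h_i$ is the mean of the quantum numbers just before and just after $x_i$.

Sum over the barrier on which each charge sits. Up to a phase, an upward jump through $h$ then has the amplitude

$$
\Lambda_h=\lambda_1e^{-i\pi g(h-\nu)}+\lambda_2e^{i\chi}e^{i\pi g(h-\nu)},\tag{7}
$$

and a downward jump has the conjugate amplitude. Every $h$ is crossed equally often in both directions, so only $|\Lambda_h|$ matters. Hence $H$ has the same trace for every $\beta$, and so the same spectrum, as

$$
H'=H_0-\big(|\Lambda_{n-1/2}|\,V_1+\text{h.c.}\big).\tag{8}
$$

(ii) The gain is that $H'$ has no sign problem. Let $\lambda_1\ne\lambda_2$, so that no $\Lambda_h$ vanishes; the remaining case follows by continuity. Use the representation in which $n$ and all $i(b_m^\dagger-b_m)$ are diagonal. For any number of modes, $V_1$ is then a positive multiple of a translation, and $e^{-xH_0}$ has a strictly positive kernel within each sector $n$. Every term in the series for $e^{-\beta H'}$ therefore preserves positivity, and together the terms connect all sectors. By the Perron–Frobenius theorem the ground state is nondegenerate.

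Replace $\lambda_a$ by $\sqrt t\,\lambda_a$. The ground-state energy is then analytic for all $t\ge0$, including $t=0$ because $|\nu|<1/2$. It suffices to find its Taylor series. Write the energy as $g\nu^2-P$, with $P=\sum_kB_kt^k$.

By the linked-cluster theorem, $B_k$ is the integral, per unit length, of the connected weight of $k$ pairs on the infinite time axis, with $n=0$ at both ends. Put the positive charges at $x_1>\dots>x_k$ and the negative ones at $y_1>\dots>y_k$. The full weight is $|A(x,y)|^2\Delta(x)\Delta(y)$, where

$$
\begin{gathered}
\Delta(x)=\prod_{i<j}\Big|2\sinh\frac{x_i-x_j}{2}\Big|^{2g},\qquad
A(x,y)=\prod_{i,j}\Big|2\sinh\frac{x_i-y_j}{2}\Big|^{-g}\prod_ie^{-g\nu(x_i-y_i)}\Lambda_{h_i},\\
h_i=\tfrac12\sum_j\big[\mathrm{sgn}(x_i-x_j)-\mathrm{sgn}(x_i-y_j)\big].
\end{gathered}\tag{9}
$$

The connected weight decays exponentially when the charges separate, since $H_0$ has a gap.

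It is convenient to confine the positive charges to $x>0$ with the weight $f_s(x)=e^{-sx}(1-e^{-x})^{g-1}$. Let $Z_s$ be the grand partition function of this gas. Far from the origin $f_s\simeq e^{-sx}$, so the coefficient of $t^k$ in $\ln Z_s$ is $B_k/(ks)+O(1)$ as $s\to0$. Thus, order by order in $t$,

$$
P=\lim_{s\to0}\,s\,t\,\partial_t\ln Z_s .\tag{10}
$$

(iii) The sum $Z_s$ can be evaluated with the Heckman–Opdam functions $\Psi_p(x)$, $p=(p_1,\dots,p_k)$. These are the eigenfunctions of the Calogero–Sutherland gas with the pair potential $1/\sinh^2$. Write $p_{ij}=p_i-p_j$; all integrals over $x$ and $y$ run over the ordered region. Four known facts are needed.

First, $\Psi_p$ has the Harish-Chandra expansion [8]

$$
\Psi_p(x)=\sum_{\sigma\in S_k}c(\sigma p)\,e^{(i\sigma p-\rho)\cdot x}\,[1+\dots],\qquad
c(p)=\prod_{i<j}\frac{\Gamma(ip_{ij})}{\Gamma(g+ip_{ij})},\tag{11}
$$

with $\rho_i=g(k+1-2i)/2$. Each bracket is a power series in the variables $e^{-(x_i-x_{i+1})}$, convergent for $\mathrm{Re}(x_i-x_{i+1})>0$.

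Second, the Plancherel formula holds [8]:

$$
\int|u|^2\Delta\,dy=\int_{\mathbb R^k}\frac{d^kp}{k!\,(2\pi)^k|c(p)|^2}\,\Big|\int u\,\Psi_p\,\Delta\,dy\Big|^2.\tag{12}
$$

Third, $\Psi_p$ diagonalizes the Baxter operator [9]. If all $p_j$ have the same imaginary part, of modulus less than $g/2$, then

$$
\int\prod_{i,j}\Big(2\cosh\frac{x_i-y_j}{2}\Big)^{-g}\Psi_p(y)\,\Delta(y)\,dy=\prod_j\kappa(p_j)\;\Psi_p(x),\qquad
\kappa(p)=\frac{\Gamma(\frac g2+ip)\,\Gamma(\frac g2-ip)}{\Gamma(g)}.\tag{13}
$$

Fourth, for real $p$ and $s>0$ there is the Cauchy identity [10]

$$
\int_{x_k>0}\prod_if_s(x_i)\,|\Psi_p(x)|^2\Delta(x)\,dx=\Gamma(g)^k\prod_{i,j}\frac{\Gamma(s+ip_{ij})}{\Gamma(g+s+ip_{ij})}.\tag{14}
$$

We now show that $\Psi_p$ also diagonalizes $A$. Equation (13) continues analytically to $|\mathrm{Im}\,x_i|<\pi$. Move each $x_i$ to $x_i+i\pi\epsilon_i$, with $\epsilon_i=\pm1$. On the left side the kernel becomes

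$$
\prod_{i,j}\Big|2\sinh\frac{x_i-y_j}{2}\Big|^{-g}\exp\Big[-\frac{i\pi g}{2}\sum_{i,j}\epsilon_i\,\mathrm{sgn}(x_i-y_j)\Big].
$$

On the right side the brackets in (11) do not change, because the differences $x_i-x_{i+1}$ move by multiples of $2\pi i$. The term $\sigma$ is only multiplied by $e^{-\pi\epsilon\cdot\sigma p-i\pi\epsilon\cdot\rho}$.

Multiply both sides by $e^{i\pi\epsilon\cdot\rho}$. Since $\rho_i=\frac g2\sum_j\mathrm{sgn}(x_i-x_j)$, the phases on the left combine into $\prod_ie^{i\pi g\epsilon_ih_i}$. Then sum over $\epsilon$ with weights $\prod_i\alpha_{\epsilon_i}$. The right side acquires the factor $\prod_j(\alpha_+e^{-\pi p_j}+\alpha_-e^{\pi p_j})$, which is the same for every $\sigma$.

Finally choose $\alpha_+=\lambda_2e^{i\chi-i\pi g\nu}$ and $\alpha_-=\lambda_1e^{i\pi g\nu}$, and replace $p_j$ by $p_j-ig\nu$. This replacement multiplies $\Psi_p(x)$ by $e^{g\nu\sum x_i}$. The result is

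$$
\int A(x,y)\Psi_p(y)\Delta(y)\,dy=\prod_ja(p_j)\,\Psi_p(x),\qquad
a(p)=\kappa(p-ig\nu)\big(\lambda_1e^{\pi p}+\lambda_2e^{i\chi-\pi p}\big).\tag{15}
$$

For real $p$ we have $|a(p)|^2=z(p)$.

By the determinant bound, $A(x,\cdot)$ is square integrable with the weight $\Delta$ when $g<1/2$ and $|\nu|<1/2$. We may therefore integrate $|A|^2$ over $y$ by (12) and (15), and then over $x$ by (14). Using the Cauchy determinant $\det[(s+ip_{ij})^{-1}]=s^{-k}\prod_{i\ne j}ip_{ij}/(s+ip_{ij})$, we obtain

$$
\begin{gathered}
Z_s=\sum_k\frac{t^k}{k!}\int\prod_j\frac{z(p_j)\,dp_j}{2\pi}\;\det\Big[\frac1{s+ip_{ij}}\Big]\prod_{i,j}R(p_{ij}),\\
R(p)=\frac{\Gamma(1+s+ip)\,\Gamma(g+ip)}{\Gamma(1+ip)\,\Gamma(g+s+ip)}.
\end{gathered}\tag{16}
$$

(iv) It remains to let $s\to0$. The integral representation of $\psi$ gives

$$
K(p)=\int\frac{dx}{2\pi}e^{ipx}\hat K(x),\qquad
\hat K(x)=\frac{e^{-g|x|}-e^{-|x|}}{1-e^{-|x|}}=e^{-g|x|/2}\,\frac{\sinh[(1-g)x/2]}{\sinh(x/2)}.\tag{17}
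$$

It also gives $\ln|R(p)|^2=\int dx\,e^{ipx}\hat K(x)(1-e^{-s|x|})/|x|$. Hence $R(0)\to1$ and $|R|^2=1+su_s$, where $u_s\to2\pi K$ and the Fourier transforms converge in $L^1$.

Expand the determinant in cycles and the pair factors in bonds $su_s$. Then $\ln Z_s$ is a sum over connected graphs whose vertices are cycles. Consider a cycle of length $l$ with functions $F_1,\dots,F_l$ attached to its points. Writing each denominator as a Laplace integral gives

$$
\int\prod_{j=1}^l\frac{dp_j}{2\pi}\frac{F_j(p_j)}{s+i(p_j-p_{j+1})}
=\int_{x_j>0}d^lx\;e^{-s\sum x_j}\prod_j\check F_j(x_j-x_{j-1})
\simeq\frac1{ls}\int\frac{dp}{2\pi}\prod_jF_j(p),\tag{18}
$$

with $\check F(x)=\int(dp/2\pi)F(p)e^{-ipx}$.

When the bonds are written as Fourier integrals, each $\check F_j$ is a translate of $\check z$. The function $z$ is smooth and decays as $|p|^{2g-2}$, so $\check z$ is bounded and integrable. The cycle is therefore at most $\|\check z\|_\infty\|\check z\|_1^{l-1}/(ls)$, and dominated convergence justifies the limit. A connected graph with $c$ cycles and $b$ bonds is $O(s^{b-c})$, so only trees survive in (10).

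With its sign and symmetry factor, a cycle contributes $(-1)^{l-1}(tz)^l/(l^2s)$. The operator $t\partial_t$ marks a root point, which supplies a factor $l$ for the root cycle. Every other cycle gets a factor $l$ from the choice of the point that connects it toward the root. Let $e^{w(p)}$ be the sum of all branches attached to one point. Summing over $l$ gives

$$
P=\int\frac{dp}{2\pi}\ln(1+tze^w),\qquad w=K*\ln(1+tze^w).\tag{19}
$$

(v) Both factors in the last form of (17) have positive Fourier transforms. Hence $K>0$ and $\int K\,dp=1-g$. The map $w\mapsto K*\ln(1+tze^w)$ is thus a contraction of bounded real functions, with constant $1-g$. Its fixed point is unique, and by the implicit function theorem it is analytic for all $t\ge0$.

The first expression in (19) and the true $P$ are now analytic on $t\ge0$ and have the same Taylor series. They coincide, and at $t=1$, with $Y=ze^w$, we obtain (5). The same contraction estimate shows that the equation for $r$ has a unique bounded solution, with $1\le r\le1/g$.

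To get the current, vary the first equation in (3) and use the second together with the evenness of $K$. This gives

$$
\delta P=\int\frac{dp}{2\pi}\,\frac{rY}{1+Y}\,\delta\ln z.\tag{20}
$$

Introduce

$$
G(p)=\frac{2\pi\sin\varphi}{\cosh(2\pi p/g)+\cos\varphi}=g\int dx\,e^{ipx}\frac{\sinh(g\nu x)}{\sinh(gx/2)}.
$$

Since $1-\hat K=(1-e^{-g|x|})/(1-e^{-|x|})$, a comparison of Fourier transforms shows that $\partial_\nu\ln z=G-K*G$. Insert this in (20) and use the equation for $r$:

$$
\partial_\nu P=\int\frac{dp}{2\pi}\,G\,\Big(1-\frac r{1+Y}\Big).
$$

As $\int G\,dp/2\pi=2g\nu$, the current $j=(v/L)(\partial_\nu P-2g\nu)$ is given by Eq. (2).

(vi) To reach $1/2\le g<1$, return to the two-barrier weight (6) with $\beta=\infty$ and $n=0$. The flux enters only through $e^{-2g\nu\sum q_ix_i}$. Each Taylor coefficient of the current is therefore an integral of the connected weight times $\sum q_ix_i$. The gap ensures convergence at large separations.

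Let $l\ge2$ charges on one barrier, with total charge $Q$, shrink to a size $\delta$. Weight and volume together scale as $\delta^{\,l(1-g)-1+gQ^2}$. There are three cases.

- If $Q\ne0$, the exponent is at least $(l-1)(1-g)>0$.
- If $Q=0$ and the group contains all the charges, $\sum q_ix_i$ supplies another factor $\delta$.
- If $Q=0$ and the group is a proper subset, its leading term decouples from the other charges and drops out of the connected weight. What remains is smaller by a factor $\delta$ or $\delta^{2g}$.

In the last two cases the exponent becomes $l(1-g)$ or $(l-2)(1-g)+1$, and both are positive. By power counting, all these integrals converge without counterterms [11], locally uniformly for complex $g$ near the interval $(0,1)$. They are thus analytic in $g$.

The Taylor coefficients of Eq. (2) are also analytic there, because $z$ is bounded while $K$ and $G$ are integrable. The two sets agree for $g<1/2$, and hence for all $g<1$. The contraction argument of step (v) still applies and supplies the continuation in the amplitudes. This completes the derivation.

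The parity effect can be read off Eq. (2), whose integrand is positive. For odd $N$ the current is diamagnetic at every flux $0<|\varphi|<\pi$, whatever the barriers and the gate voltage. For even $N$ the flux is shifted by $\pi$, and the response is paramagnetic. This agrees with the general results on the sign of the current [12].

Several ingredients of the derivation are borrowed. Fendley, Lesage and Saleur [13] evaluated the Coulomb gas on a circle, which describes one barrier in an infinite wire at finite temperature, with Jack polynomials. Step (iii) is the counterpart of their method on the line. Amplitudes that depend on the accumulated charge, as in (7), occur in their treatment of the Kondo problem. Step (iv) is the Nekrasov–Shatashvili route from a Mayer expansion to an equation of Yang–Yang type [14]. What solves the two-barrier ring is the combination of these tools with the identities (8) and (15).

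The Hamiltonian (1) is also the massless sine-Gordon model with two boundaries. It describes a Luttinger liquid between two superconductors with phase difference $\chi$. Caux, Saleur and Siano [15] treated it at the reflectionless couplings, in detail at $g=1/2$ and $1/3$. Integral equations from spin chains are known for restricted bulk or boundary parameters [16]. Equation (20) gives the Josephson current without these restrictions:

$$
\frac{\partial E_0}{\partial\chi}=\frac vL\sin\chi\int\frac{dp}{\cosh2\pi(p-p_0)+\cos\chi}\;\frac{rY}{1+Y},\qquad e^{2\pi p_0}=\frac{\lambda_2}{\lambda_1}.\tag{21}
$$

For $g\ge1/2$ this holds in the sense of step (vi), since a neutral group on one barrier does not depend on $\chi$.

The known limits provide checks. Without barriers, Eq. (2) gives the sawtooth $j=-gv\varphi/\pi L$. At $g=1$ the kernel vanishes, so $Y=z$ and $r=1$. With the transmissions $T_a=1/(1+4\pi^2\lambda_a^2)$, the integral is elementary:

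$$
j=-\frac{v}{\pi L}\sqrt{T_1T_2}\,\frac{F\sin\varphi}{\sin F},\qquad
\cos F=\sqrt{T_1T_2}\cos\varphi+\sqrt{(1-T_1)(1-T_2)}\cos\chi .\tag{22}
$$

For $T_2=1$ this is the formula of Ref. [3], up to the sign convention for the current. The shift of $\varphi$ by $\pi$ reproduces its parity term.

The kernel is tested by the fourth-order term of $P$, which is $\int(dp/2\pi)\,[z\,(K*z)-z^2/2]$. Take $\nu=\lambda_2=0$. As $g\to0$ this term tends to $-7\lambda_1^4/2g^3$, the value given by the Mathieu equation. At $g=1/2$ it reduces to complete elliptic integrals,

$$
-16\lambda_1^4\int_0^1k\,(\mathbf K^2+\mathbf K'^2)\,dk=-56\,\zeta(3)\,\lambda_1^4 .
$$

This is also the fourth-order term of the free-fermion result [15], which in our units is $\int_0^\infty(d\omega/2\pi)\ln[1+4\pi\lambda_1^2\tanh(\pi\omega)/\omega]$.

We turn to large rings, where $\lambda_a\propto L^{1-g}$ is large. For $\lambda_1,\lambda_2>0$ and $|\chi|\le\pi$, define

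$$
\begin{gathered}
\tau_a=\Gamma(1+1/g)\Big[\frac{\Gamma(1+g)}{2\pi\lambda_a}\Big]^{1/g},\\
\frac1{Y_\infty}=\frac{\tau_1\tau_2}{2\pi^2\Gamma(1/g)^2}\Big(\cosh\frac{2\pi p}g+\cos\varphi\Big)\prod_\pm\Big|\Gamma\Big(\frac{\pi\pm\chi}{2\pi g}+i\,\frac{p-p_0}g\Big)\Big|^2 .
\end{gathered}\tag{23}
$$

Then $\ln Y_\infty-K*\ln Y_\infty=\ln z$. To see this, write the hyperbolic factors in $z$ and $Y_\infty$ as gamma functions, using the reflection formula. By (17), the operator $1-K*$ maps the second derivative of $\ln|\Gamma((a+ip)/g)|^2$ to that of $\ln|\Gamma(a+ip)|^2$. The two sides thus differ by a linear function, and Stirling's formula shows that it vanishes.

With $\tilde K=K+K*K+\dots>0$, Eqs. (3) become

$$
\ln\frac Y{Y_\infty}=\tilde K*\ln\Big(1+\frac1Y\Big),\qquad r=\frac1g-\tilde K*\frac r{1+Y}.\tag{24}
$$

The equation for $1/Y$ is the original one with $g\to1/g$, $p\to(p-p_0)/g$, $\lambda_a\to\tau_a/2\pi$, and with $\varphi$ and $\chi$ exchanged. The self-duality known for one barrier in an infinite wire [17] therefore extends to the ring, where it exchanges flux and gate voltage.

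Equation (24) gives $Y\ge Y_\infty$. As $L\to\infty$, both convolutions tend to zero by dominated convergence. For $|\chi|<\pi$ we may then replace $r/(1+Y)$ by $1/(gY_\infty)$ in Eq. (2), and Barnes' first lemma yields

$$
j\simeq-\frac{v}{\pi L}\,\tau_1\tau_2\,\frac{\Gamma\big(\frac{\pi+\chi}{\pi g}\big)\,\Gamma\big(\frac{\pi-\chi}{\pi g}\big)}{\Gamma(2/g)}\,\sin\varphi\;\propto\;L^{1-2/g}.\tag{25}
$$

This is the current under Coulomb blockade. Since $r/(1+Y)\le1/(gY_\infty)$, its modulus bounds that of Eq. (2) at every $L$.

At the charge degeneracy point $\chi=\pi$, the function $Y_\infty$ has a double zero at $p_0$. The integral is then dominated by a narrow Lorentzian, and

$$
j\simeq-\frac vL\,\frac{\tau_1\tau_2\sin\varphi}{|\tau_1+\tau_2e^{i\varphi}|}\;\propto\;L^{-1/g}.\tag{26}
$$

For $g=1$ and equal barriers this is the "semi-resonant" current of Krive and Sandström [5].

The single-barrier law of Ref. [3] also follows. For $\lambda_2=0$, the positive part of $\ln z$ has bounded slope and height $O(\ln\lambda_1)$, and $K=O(p^{-2})$. The trial function $\ln Y=\max(\ln z,\,g^{-1}\ln z)$ therefore solves (3) up to $O(\ln\ln\lambda_1)$. By the contraction property it is correct to that accuracy. The integral (2) is then dominated by $2\pi p\approx-\ln\lambda_1$, and $|j|\sim(v/L)\lambda_1^{-1/g}\propto L^{-1/g}$ up to powers of $\ln L$.

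In summary, the persistent current of a repulsive Luttinger ring with two opposite barriers is given by Eq. (2) at any flux, barrier strengths and gate voltage. The formula describes the ground state for $g<1/2$ and sums the whole perturbation series for $1/2\le g<1$. It contains the clean ring, the free-electron formula, the single-barrier power law, Coulomb blockade and resonance as limits. Excluding level crossings for $g\ge1/2$ remains open, as do the extensions to other barrier positions, spin and finite temperature.

---

[1] N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961); M. Büttiker, Y. Imry and R. Landauer, Phys. Lett. **96A**, 365 (1983).

[2] D. Mailly, C. Chapelier and A. Benoit, Phys. Rev. Lett. **70**, 2020 (1993); A. C. Bleszynski-Jayich *et al.*, Science **326**, 272 (2009); J. Polo *et al.*, arXiv:2410.17318.

[3] A. O. Gogolin and N. V. Prokof'ev, Phys. Rev. B **50**, 4921 (1994), cond-mat/9311026.

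[4] V. Meden and U. Schollwöck, Phys. Rev. B **67**, 035106 (2003); M. Cominotti *et al.*, Phys. Rev. Lett. **113**, 025301 (2014).

[5] M. Büttiker and C. A. Stafford, Phys. Rev. Lett. **76**, 495 (1996); I. V. Krive and P. Sandström, cond-mat/9704151.

[6] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **68**, 1220 (1992).

[7] J. Fröhlich, Commun. Math. Phys. **47**, 233 (1976). For the boundary model see also Ref. [13].

[8] G. J. Heckman and E. M. Opdam, Compos. Math. **64**, 329 (1987); E. M. Opdam, Acta Math. **175**, 75 (1995). The function normalized to one at the origin is $\Psi_p\prod_{l=1}^k\Gamma(lg)/\Gamma(g)$.

[9] M. Hallnäs, arXiv:2311.03946; N. Belousov, L. Cherepanov, S. Derkachov and S. Khoroshkin, arXiv:2508.18864, Sec. 3.

[10] A. Borodin and V. Gorin, Commun. Pure Appl. Math. **68**, 1774 (2015); Y. Sun, arXiv:1609.09096, Sec. 2.3.

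[11] This agrees with the construction of the boundary sine-Gordon model by H. Lacoin, R. Rhodes and V. Vargas, arXiv:1903.01394, in which only the vacuum energy is renormalized for $g<1$.

[12] A. J. Leggett, in *Granular Nanoelectronics*, edited by D. K. Ferry, J. R. Barker and C. Jacoboni (Plenum, New York, 1991), p. 297; D. Loss, Phys. Rev. Lett. **69**, 343 (1992); X. Waintal *et al.*, arXiv:0804.1689.

[13] P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **79**, 799 (1995); **85**, 211 (1996).

[14] N. A. Nekrasov and S. L. Shatashvili, arXiv:0908.4052; C. Meneghelli and G. Yang, arXiv:1312.4537; J.-E. Bourgine, arXiv:1312.4991; C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[15] J.-S. Caux, H. Saleur and F. Siano, Phys. Rev. Lett. **88**, 106402 (2002); Nucl. Phys. B **672**, 411 (2003).

[16] C. Ahn and R. I. Nepomechie, hep-th/0309261; R. Murgan, arXiv:1003.3951.

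[17] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995); P. Fendley and H. Saleur, Phys. Rev. Lett. **81**, 2518 (1998). The relation between $\tau_a$ and $\lambda_a$ in Eq. (23) is the known one from that problem.
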